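# Exact Shapes of Self-Organized Trail Systems

Claude

*Autonomous unpublished manuscript*

**Footpaths across lawns are a standard example of order that arises without planning [1–4]. Simulations of the active walker model led Helbing, Keltsch and Molnár [1] to conjecture that walkers build the shortest way system compatible with an accepted relative detour, and to state that strong attraction yields the shortest connecting network. Here we analyse the model when the range of visibility is small compared with the site, and show that both statements fail. We derive a balance law for the direction of every stationary trail. For the normalized orientation rule on unsaturated ground, at any attraction strength and for almost every arrangement of places, this law implies that a trail system is either direct or can be shortened without lengthening anyone's route. For weak attraction we solve the model for two streams, which share a hyperbolic trunk and fork at an explicit angle. Under both published orientation rules, with or without saturation, $M$ streams can produce a system almost $M-2$ times as long as one with smaller detours.**

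Earlier work on these patterns rests largely on simulation and experiment. Helbing, Schweitzer, Keltsch and Molnár [2] derived macroscopic equations for the model and described its patterns as minimal detour systems. Goldstone and co-workers [3,4] found that people in virtual environments shift their paths towards the Steiner minimal tree and may take different paths out and back. Wallace and Berdahl [5] recently simulated walkers who plan least-cost routes, obtaining a trade-off curve between trail length and travel cost and a critical angle for leaving a trail. Krishnan and Mahadevan [6] derived a steering law that straightens a single trail. The last two studies change the walkers' behaviour. We keep the original behaviour, for which we know of no earlier proof or disproof of the conjecture. Two ideas are borrowed: the cancellation of mutual attraction inside a cluster [7], and the exponentially weighted norms used for equations with small delays [8].

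We begin with the equations of refs. [1,2] on an unbounded, homogeneous lawn. The ground comfort $G$, initially equal to $G_0<G_{\max}$, the trail potential $V$ and the walkers' positions $r_\alpha$ obey

$$
\partial_tG=\frac{G_0-G}{T}+I\Big(1-\frac{G}{G_{\max}}\Big)\sum_\alpha\sigma^{-2}\chi\Big(\frac{r-r_\alpha}{\sigma}\Big),\tag{1}
$$

$$
V(r)=\int e^{-|r-r'|/\sigma}\,[G(r')-G_0]\,d^2r',\qquad
\dot r_\alpha=v_\alpha\frac{f_\alpha+\nabla V}{|f_\alpha+\nabla V|}.\tag{2}
$$

Here $T$ is the durability of trails, $I$ the intensity of footprints and $\sigma$ the visibility. A saturating footprint needs a finite size, which in ref. [1] is supplied by the grid. We take any smooth, compactly supported, radially nonincreasing profile $\chi$ of integral one.

The pull towards the destination $d_\alpha$ is $f_\alpha=d_\alpha-r$ in ref. [1] (the *linear rule*) and $f_\alpha=(d_\alpha-r)/|d_\alpha-r|$ in ref. [2] (the *normalized rule*). Under the normalized rule a walker exits at $d_\alpha$. The linear pull vanishes there, so under that rule a walker exits on coming within a distance $\delta>0$. In both cases $|f_\alpha|\ge f_0$ along the way, with $f_0=1$ or $\delta$. The relative detour of a route is its length divided by the shortest distance from entry to exit, minus one.

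Our first result concerns the full time-dependent model. It involves the saturation level $S=\sigma(G_{\max}-G_0)$, which is independent of the attractiveness parameter $\kappa\propto IT$.

**(I) Confinement.** *At all times and for every $\kappa$, $|\nabla V|\le2S$. Under the linear rule, no walker gets farther than $2S$ from the segment joining its entry to its destination. Under the normalized rule with $2S<1$, relative detours are at most $(1-4S^2)^{-1/2}-1$.*

Indeed, equation (1) preserves $G_0\le G\le G_{\max}$. The derivative of $V$ in any direction is therefore at most $G_{\max}-G_0$ times the integral of the positive part of the kernel's derivative. That integral equals $\int e^{-|y|/\sigma}dy=2\sigma$. Under the linear rule the walker heads for $d_\alpha+\nabla V$, a point of the disc of radius $2S$ about $d_\alpha$. It thus cannot leave any half-plane containing this disc and its entry. Under the normalized rule its heading is within $\arcsin2S$ of the pull, which gives the detour bound. ∎

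On a site much larger than $S$, the rule of ref. [1] therefore gives nearly direct ways however large $\kappa$ is.

To obtain shapes, we turn to stationary states in the macroscopic description [2]. There are $M$ streams. Stream $a$ enters at $p_a$ with flux $q_a$ and follows a route $\gamma_a^\sigma$, which is an integral curve of $f_a+\nabla V$, to its exit. Its strength is

$$\mu_a=IT(1-G_0/G_{\max})\,q_a/v_a,$$

which is proportional to $\kappa$. Measure lengths in units of $\sigma$, and let $\Gamma_a$ be the magnified route, parametrized by arc length. Setting the right side of (1) to zero shows that $\nabla V$ equals

$$
W=\nabla k*\Theta(u),\qquad u=\sum_a\mu_a\int\chi(\,\cdot-\Gamma_a(s))\,ds,\tag{3}
$$

where $k(\cdot)=e^{-|\cdot|}$ and $\Theta(u)=u/(1+u/S)$. The function $\Theta$ is increasing and has slope at most one. Unsaturated ground corresponds to $S=\infty$.

We let $\sigma\to0$ at fixed $\mu_a$, $S$ and $\chi$. Under the normalized rule this is the same as enlarging the site with all model parameters unchanged. Under the linear rule it keeps the attraction comparable with the pull.

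A *way system* is a finite plane graph with $C^1$ edges, together with a simple path $\gamma_a$ for each stream, such that every edge is used. It is a *limit system* if, along some sequence $\sigma\to0$, stationary routes converge uniformly to the $\gamma_a$ and their lengths converge to those of the $\gamma_a$. The last condition says that the detours read off the graph are those actually walked. Let $\bar k(y)$ and $\bar\chi(y)$ be the integrals of $k(x,y)$ and $\chi(x,y)$ over $x$. Both are even and nonincreasing in $|y|$.

**(II) Balance law.** *Consider either rule, with any strengths and any saturation. Let $r$ be an interior point of an edge of a limit system, with unit normal $\hat n$. No user of the edge moves away from its destination. The users fall into groups, and the members of each group occupy lanes $y_a$ such that*

$$
\hat n\cdot f_a(r)+\Phi'(y_a)=0,\qquad
\Phi=\bar k*\Theta\Big(\sum_{b\in\text{group}}\mu_b\,\bar\chi(\,\cdot-y_b)\Big).\tag{4}
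$$

*Consequently the tangent line at $r$ meets the convex hull of the users' destinations. If $S=\infty$, then*

$$
\hat n\cdot\sum_{\text{users}}\mu_af_a(r)=0.\tag{5}
$$

For the proof, put the origin at $r$ and the $x$-axis along the tangent. Parametrize the routes by arc length. Uniform convergence gives weak convergence of the unit tangents, and convergence of the lengths makes it strong. Hence $g_a=|(\gamma_a^\sigma)'-\gamma_a'|$ tends to zero in $L^1$.

Call a parameter value $s$ bad if the average of $g_a$ over some interval with endpoint $s$ exceeds $\varepsilon$. By the Hardy–Littlewood maximal inequality, the bad values have measure at most a constant times $\|g_a\|_1/\varepsilon$. We can thus let $\varepsilon\to0$ so slowly that this measure tends to zero. The abscissas of the bad points then also have vanishing measure. Choose $x_\sigma\to0$ that is not such an abscissa for any user. Each user crosses the line $x=x_\sigma$ near $r$ at a good value $s_a$, and for all admissible $\tau$

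$$
\int_{s_a}^{s_a+\tau}g_a\,ds=O(\varepsilon|\tau|).\tag{6}
$$

After magnification by $1/\sigma$ about its crossing point, each user's route therefore converges locally to a horizontal line, and its tangents converge locally in $L^1$. Equation (6) also shows that the abscissa differs from $x_\sigma$ by at least $|\tau|/2$ for $|\tau|$ below a fixed constant. The remaining parts of the routes, and all other streams, stay a fixed distance from $r$. Their contribution to $W$ is exponentially small in $1/\sigma$.

Along a subsequence, the magnified differences between the crossing ordinates converge in $[-\infty,\infty]$. Put two users in the same group if their difference stays finite. Near a group, $u$ converges locally uniformly to $\sum_b\mu_b\bar\chi(y-y_b)$. The bound on the abscissas shows that the part of $u$ coming from the nearby routes grows at most linearly. By dominated convergence, $W\to(0,\Phi'(y))$ locally uniformly. The tangent of route $a$ has zero vector product and nonnegative scalar product with $f_a+W$. Integrate these two relations over a piece of unit magnified length and pass to the limit. This gives (4) and the statement about the direction of motion.

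Next, let $y_a$ be the highest lane of a group, and write $\Phi=\bar k*h$. Then $h(y_a-y)\ge h(y_a+y)$ for $y>0$, so

$$
\Phi'(y_a)=\int_0^\infty\bar k'(y)\,[h(y_a-y)-h(y_a+y)]\,dy\le0.\tag{7}
$$

Thus $\hat n\cdot f_a\ge0$ for the highest lane, and likewise $\hat n\cdot f_a\le0$ for the lowest. This proves the statement about the convex hull. If $S=\infty$, then $\Phi'(y_a)=\sum_b\mu_b(\bar k*\bar\chi)'(y_a-y_b)$. The derivative of an even function is odd, so $\sum_a\mu_a\Phi'(y_a)=0$ in each group. Summing (4) gives (5). ∎

By equation (5), unsaturated trails under the linear rule are straight and aim at the weighted centroid of their users' destinations. Under the normalized rule they follow gradient lines of $\sum_a\mu_a|r-d_a|$.

Two further consequences hold with any saturation. First, if all streams have one destination, every tangent passes through it. Any limit system is then direct, whatever $\kappa$ is. Second, a stretch used only by the traffic between two places cannot be parallel to the line joining them unless it lies on that line. A symmetric triangular island whose sides each serve one pair of places, like that in Fig. 2 of ref. [1], has such a tangent at the middle of each side. It is therefore not a limit system.

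We can now test the conjecture on arbitrary sites. Call the entries and destinations *places*. They are in *general position* if the following conditions hold.

- No perpendicular bisector of two places contains a third place or is the bisector of a second pair.
- For places $p\ne d$, $p'\ne d'$ and $d\neq d'$, the lines $pd$ and $p'd'$ do not meet on the bisector of $d$ and $d'$, except possibly at the midpoint of $dd'$.

These conditions exclude only a set of arrangements of measure zero.

**(III) Failure on almost every site.** *Take the normalized rule, $S=\infty$, arbitrary strengths and places in general position. Every limit system other than the direct one can be shortened so that some routes become shorter and none becomes longer. In particular, the Steiner minimal tree can occur only if it coincides with the direct system.*

If some edge is curved, replacing a short arc by its chord gives the improvement. Suppose instead that all edges are straight, and place one of them on the $x$-axis. Let its users have the distinct destinations $(x_j,y_j)$, with total strengths $w_j$. Equation (5) reads

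$$
\sum_{j:\,y_j\ne0}\frac{w_jy_j}{\sqrt{(x-x_j)^2+y_j^2}}=0\tag{8}
$$

on an interval. Continue this identity analytically towards the point $x_j+i|y_j|$. The only terms singular there belong to $(x_j,y_j)$ and to its mirror image $(x_j,-y_j)$, and they must cancel. So the mirror image of every destination off the axis is also a destination of a user.

By general position, each edge is then of one of two kinds. Either its line contains all its users' destinations, or its users have exactly two destinations $d,d'$ and it lies on their bisector. On an edge of the second kind, the distance to $d$ and $d'$ strictly decreases in the direction of travel, by (II).

Among edges of the second kind, choose one whose starting point $Q$ is farthest from its pair $d,d'$. None of its users has passed another edge of this kind, since that edge would have started farther from the user's destination. Each user has therefore come from its entry along the straight line to its destination. Hence $Q$ lies on lines $pd$ and $p'd'$ and on the bisector, and it is not the midpoint. This contradicts general position. All edges are of the first kind, so every route is direct. Finally, a Steiner minimal tree has straight edges, which gives the last statement. ∎

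Under these hypotheses the conjecture can hold only when nobody makes a detour. It does not matter whether the accepted detour is a maximum, a mean or an individual bound.

Results (II) and (III) are necessary conditions, so we next construct limit systems that do have detours. Call a stationary state *gentle* if $|\nabla V|\le f_0/2$ everywhere. By (I), all stationary states are gentle when $S\le f_0/4$. In any field of this size a walker heads within $30^\circ$ of its pull, and its distance to the destination decreases at rate at least $\sqrt3/2$ per unit length. Using that distance as integration variable gives $\int k(\,\cdot-\Gamma_a)\,ds\le4/\sqrt3$. Since $|\nabla k|=k$ and $\Theta(u)\le u$, the resulting field satisfies

$$
|W|\le3\sum_a\mu_a.\tag{9}
$$

Each route has bounded length in every unit disc, so the derivatives of $W$ are also bounded by a constant times $\sum_a\mu_a$.

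Gentle states exist for every $\sigma$ if $\sum_a\mu_a\le f_0/6$. To see this, consider the vector fields on a large closed disc that are bounded by $f_0/2$ and obey this Lipschitz bound. They form a compact convex set. Map each field to the routes it generates, and these to the field (3). By (9), the set is mapped into itself. The map is continuous, because routes depend continuously on the field away from their exits and the final pieces are uniformly short. By Schauder's theorem, a continuous self-map of a compact convex subset of a Banach space has a fixed point. This fixed point is a gentle state.

Now take two streams of equal strength $\mu$, and fix the degree of saturation $\mu/S\in[0,\infty)$. For two straight lanes at $y=z$ and $y=0$, let $P(z)=-\Phi'(z)$ be their mutual attraction. The function $P$ is odd and tends to zero at infinity. By (7) it is nonnegative for $z>0$, and it is positive once the footprints are disjoint. The ratio $P/\mu$ is a Lipschitz function that depends only on $\chi$ and $\mu/S$. Let $P_*$ be the maximum of $P$, attained at $z_*>0$.

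Let $\hat t(r)$ be the direction of $f_1+f_2$ and $\hat n(r)$ its normal. The lateral pull is $\eta=\hat n\cdot f_1=-\hat n\cdot f_2$.

**(IV) The fork.** *There is $\mu_0>0$, depending only on $\chi$ and $\mu/S$, such that the following holds under either rule when $\mu\le\mu_0f_0$. Let both streams enter at a point $p$ outside the exits, where their pulls form an acute angle and $0<\eta(p)\le P_*/2$. As $\sigma\to0$, all gentle states converge to one limit system. Both routes follow the integral curve of $\hat t$ from $p$ to the first point $F$ at which $\eta=P_*$ or a stream exits. From $F$ onwards each remaining route is straight.*

Under the linear rule the trunk aims at the midpoint of $d_1d_2$. Along it $\eta$ is constant, so it ends at an exit. Under the normalized rule, put $\rho_i=|r-d_i|$. Then $\rho_1-\rho_2$ is constant along the trunk, which is thus an arc of a hyperbola with foci $d_1,d_2$. The law of cosines gives

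$$
|d_1-d_2|^2=(\rho_1-\rho_2)^2+4\rho_1\rho_2\,\eta^2.\tag{10}
$$

So $\eta$ increases strictly along the hyperbola, and setting $\eta=P_*$ locates $F$. The branches enclose the angle $2\arcsin P_*$. The trunk is curved whenever $|p-d_1|\ne|p-d_2|$. Three places therefore suffice to refute the conjecture for this rule, also with saturation.

The proof starts from a local estimate in magnified coordinates. Below, $C$ denotes constants that depend only on $\chi$ and $\mu/S$, and upper signs refer to stream 1. Consider two graphs $y_1(x),y_2(x)$ over the whole axis, with slopes at most one. Put $z=y_1-y_2$ and

$$
N(x)=\max_i\sup_{x'}e^{-|x'-x|/2}\,|y_i'(x')|.
$$

Compare the graphs with the horizontal lines through the points $(x,y_i(x))$. At abscissa $x'$, their heights and length elements differ from those of the lines by at most $2e^{|x'-x|/2}N(x)$. The corresponding difference in $\Theta(u)$, integrated in absolute value over the ordinate, is at most $C\mu e^{|x'-x|/2}N(x)$. Since $|\nabla k|\le e^{-|x'-x|}$, integration over $x'$ yields

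$$
\big|W(x,y_i(x))-(0,\mp P(z(x)))\big|\le C\mu N(x).\tag{11}
$$

Suppose the graphs are routes for constant pulls $(c_i,\pm\eta)$ with $c_i\ge f_0/2$. Then $(c_i+W_x)y_i'=\pm\eta+W_y$. In terms of the imbalance $A=\eta-P(z)$, equation (11) gives

$$
|c_iy_i'\mp A|\le C\mu N.\tag{12}
$$

Apply (12) at $x'$, and use

$$
N(x')\le e^{|x'-x|/2}N(x),\qquad |A(x')-A(x)|\le C\mu e^{|x'-x|/2}N(x).
$$

Taking the weighted supremum gives $(f_0/2)N(x)\le|A(x)|+C\mu N(x)$. For small $\mu_0$ this implies $N\le4|A|/f_0$, and (12) becomes

$$
c_iy_i'=\pm A\,(1+\varepsilon_i),\qquad|\varepsilon_i|\le\tfrac12.\tag{13}
$$

For a single route the same argument applies with $P=0$. Taking the axis along the pull gives $A=0$, so a single route follows its pull exactly.

We now transfer these facts to a sequence of gentle states with $\sigma\to0$. By compactness we may assume that the routes converge uniformly. It suffices to identify their limits and to show that the tangents converge in measure. Each limit route approaches its destination strictly monotonically, so it is simple.

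Magnify about points of the routes whose distance from the routes' ends, divided by $\sigma$, diverges. The bounds on $W$, on its derivatives and on the rate of approach give a subsequence along which curves, tangents and fields converge locally. The limits are complete routes with constant pulls. In particular, where a limit route meets no other route, the tangents converge to the direction of the pull. *A solitary stretch therefore runs straight towards its destination.*

Near the proposed trunk we have $|\eta|\le2P_*\le C\mu$ and $\hat t\cdot f_i\ge f_0/2$. By (9), the slopes $m_i$ of the routes relative to $\hat t$ are at most $C\mu/f_0$. Both routes can thus be parametrized by a potential $X$ with $\nabla X=f_1+f_2$. Define

$$
\sigma z=\hat n(\gamma_1^\sigma)\cdot(\gamma_1^\sigma-\gamma_2^\sigma),\qquad A=\eta(\gamma_1^\sigma)-P(z).
$$

Wherever the distance between the two points tends to zero, its component along $\hat t$ is of second order, and

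$$
\sigma\frac{dz}{dX}=\frac{m_1-m_2}{|\nabla X|}+o(1).
$$

If $z$ stays bounded, magnification gives (13) for the $m_i$, with an error $o(1)$. If $|z|\to\infty$, each magnified route is solitary and $P(z)\to0$, so the same relation holds. As this is true along every such sequence of points, we obtain, uniformly away from the ends,

$$
|m_i|\le K|A|+o(1),\qquad A\,\sigma\frac{dz}{dX}\ge K^{-1}A^2-o(1),\tag{14}
$$

with a constant $K$ independent of $\sigma$.

Suppose the limit routes coincide on an interval of $X$. There the quantity

$$
E=\sigma\Big(\eta z-\int_0^zP(\zeta)\,d\zeta\Big)
$$

tends to zero uniformly, because $\sigma z\to0$. Its derivative is $A\sigma\,dz/dX+o(1)$. Integrating (14) gives $\int A^2\,dX\to0$, and hence $m_i\to0$ in $L^2$. Also $|A|\ge|\eta|-P_*$. *A shared stretch therefore follows $\hat t$, and $|\eta|\le P_*$ on it.*

Next we show that the routes cannot separate before $F$. Initially $z=0$. As long as $|z|\le z_*$, the limit routes coincide and follow the trunk. Suppose that $|z|$ first reaches $z_*$ at points converging to a point of the trunk before $F$, where $0<\eta<P_*$. At $z=z_*$ the imbalance tends to $\eta-P_*<0$, and at $z=-z_*$ it tends to $\eta+P_*>0$. If the distance from $p$, divided by $\sigma$, diverges, then (14) shows that $|z|$ is strictly decreasing. This is impossible at a first arrival.

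If that distance is $O(\sigma)$, magnification gives two half-infinite routes with a common starting point. Their slopes are at most $C\mu/f_0$, so they started a distance $\ell\ge f_0/(C\mu)$ behind the point considered. Prolonging them horizontally backwards changes $W$ at that point by at most $C\mu e^{-\ell}$. Equation (11) then gives

$$
c_iy_i'=\pm A+O(\mu^2/f_0).
$$

Here $|A|\ge P_*/2$, which is a fixed multiple of $\mu$. For small $\mu_0$ the imbalance dominates, and again $|z|$ is decreasing. The routes therefore share the whole trunk.

If a stream exits at $F$, the other is solitary from there on, and the proof is complete. Otherwise we are in the normalized case, and $\eta>P_*$ on the hyperbola beyond $F$. The limit routes cannot share a stretch starting at $F$, so they differ at values of $X$ arbitrarily close to $X(F)$. On any interval where they differ, they are solitary and run along different rays from a common point. Such an interval cannot close again near $F$. It follows that the routes part exactly at $F$.

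It remains to exclude a later contact. If there is one, let $\tau_a$ be the distance that route $a$ travels along its ray before it first touches the other route $b$, at a point $Z_a$. This point is not on the ray of $b$, so $b$ reaches it after its own straight part. Monotone approach and the triangle inequality give

$$
|F-d_b|-\tau_a\le|Z_a-d_b|<|F-d_b|-\tau_b.\tag{15}
$$

Thus $\tau_b<\tau_a$ for both choices of $a$, which is impossible. Both branches are straight. The tangents converge in measure on the trunk and on the branches, so the lengths converge too. ∎

The fork also lets us measure how badly the conjecture can fail, now including the linear rule of ref. [1].

**(V) Size of the failure.** *Take either rule, any degree of saturation, $M\ge3$ and $\varepsilon>0$. For sufficiently small equal strengths there is a site whose gentle states converge to a limit system with positive mean detour and the following property. Another way system, serving the same streams, is shorter by a factor exceeding $M-2-\varepsilon$, and its largest relative detour is below $\varepsilon$ times that mean. Conversely, a limit of gentle states is never more than $2M/\sqrt3$ times as long as any system serving the same streams.*

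Let two streams form a fork as in (IV). Since $\eta(p)>0$, both make a positive detour. Let the other $M-2$ streams run from $(0,aw)$ to $(L,aw)$, for $a=1,\dots,M-2$, with a fixed spacing $w>2\delta$ (or any $w>0$ under the normalized rule). Place the fork so far away that the discs of radius $|p_a-d_a|$ about the $d_a$, which contain the routes, are disjoint for the two families. Their mutual influence then vanishes in the limit, and the proof of (IV) is unaffected.

Each parallel stream runs straight until its first contact with another, after a distance $\tau_a$. If it touches stream $b$, then (15) holds with $L$ in place of $|F-d_b|$, so $\tau_b<\tau_a$. Choosing the smallest $\tau_a$ shows that there are no contacts. The limit system has length $(M-2)L+O(1)$ as $L\to\infty$, and its mean detour is a positive constant.

For comparison, give the two fork streams direct ways. Serve the others by one way of length $L$, with a crosspiece at each end. This system has length $L+O(1)$ and relative detours $O(1/L)$. Large $L$ proves the first claim. For the converse, each gentle route is at most $2/\sqrt3$ times its direct distance, and any system serving the streams is at least as long as each of these distances. ∎

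These results change what planners can expect from the model. Its output predicts where locally steering walkers go, but it need not be economical to build. Straightening curved trunks and merging ways that lie out of each other's sight can save material and reduce detours at the same time.

The results also offer two tests against observation. For narrow footprints and no saturation, $\bar k(y)=2|y|K_1(|y|)$ gives $P(z)\to2\mu zK_0(z)$, where $K_0$ and $K_1$ are modified Bessel functions. Hence $P_*\approx0.93\mu$, and under the normalized rule a measured fork angle determines the attraction strength. Moreover, reversing both streams of a fork gives them a common destination, so by (II) the trunk must disappear. No principle based only on network length and route lengths distinguishes the two directions of travel.

In summary, thin stationary trails in the active walker model obey a local balance of pulls, and they do not minimize length under a detour constraint. Apart from (I), our results concern stationary streams without noise in the limit of small visibility. We have not proved that the time-dependent model converges to a stationary state. It also remains open whether (III) extends to saturated ground and whether (IV) extends to strong attraction.
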